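\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\Si}{\Sigma}
\newcommand{\ps}{\partial\Sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The isomorphism question for finite Riemann surfaces]
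{Carleson measures, separation, and the isomorphism question for finite
Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a holomap from a finite Riemann surface onto a curve $W$ in the unit
ball $\B_d$, $d\le\infty$. Kerr, McCarthy and Shalit proved that the multiplier
algebra $\cM_W$ equals $H^\infty(W)$ if $h$ is $C^2$, transversal and one-to-one
at the boundary. With no assumption of boundary regularity, we show that
$\cM_W=H^\infty(W)$ if and only if $h$ satisfies a Carleson measure condition and
a separation condition. The restriction of the Drury--Arveson space to $W$ is then
a weighted Hardy space. In particular, $C^2$ may be replaced by H\"older continuity
of any order greater than $1/2$, but not of order $1/2$. We also give two multiplier
biholomorphic discs in $\B_2$ whose multiplier algebras are not isomorphic.
\end{abstract}

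\maketitle

\section{Introduction and statement of the main results}

This note answers the following question.

\medskip
(Q) Let $h$ map a finite Riemann surface $\Si$ properly onto a curve $W$ in the
unit ball, and be an embedding off a finite set. When is every bounded holomorphic
function on $W$ the restriction of a multiplier of the Drury--Arveson space?
\medskip

Throughout, $d$ is a positive integer or $\infty$, and $\B_d$ is the open unit ball
of $\C^d$ (of $\ell^2$, if $d=\infty$). The Drury--Arveson space $H^2_d$ has the
reproducing kernel
\[
k(x,y)=k_y(x)=\frac1{1-\la x,y\ra},
\]
and $\cM_d$ is its multiplier algebra. For $W\subseteq\B_d$ put $\cF_W=H^2_d|_W$
and $\cM_W=\cM_d|_W$, with the quotient norms. Then $\cM_W$ is the multiplier
algebra of $\cF_W$, and every irreducible complete Pick space is a rescaling of
some $\cF_W$ \cite{AM}. A \emph{variety} is the common zero set of a family in
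$\cM_d$. Thus (Q) asks when the biholomorphic structure of $W$ determines $\cM_W$
in the simplest possible way, namely $\cM_W=H^\infty(W)$.

D.~Alpay, M.~Putinar and V.~Vinnikov \cite{APV} proved this equality for discs that
are smoothly and transversally embedded up to the boundary. Their theorem was
extended to planar domains by N.~Arcozzi, R.~Rochberg and E.~Sawyer \cite{ARS}, and
to finite Riemann surfaces by M.~Kerr, J.~McCarthy and O.~Shalit
\cite[Section 4]{KMS}. These arguments use that $h$ is $C^2$ on $\ol\Si$.
K.~Davidson, M.~Hartz and O.~Shalit \cite{DHS} showed that transversality is then
automatic, that injectivity on $\ps$ cannot be omitted, and that isomorphisms come
from maps that are bi-Lipschitz for the pseudohyperbolic distance. They also settled
(Q) for the discs $z\mapsto(b_nz^n)_{n\ge1}$ in $\B_\infty$. M.~Mironov
\cite{Mir1,Mir2} has studied $C^2$ discs that cross themselves on the boundary. We
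know of no earlier necessary and sufficient condition for general $h$, even for the disc.

In Theorem~\ref{main} we give one. When $\Si=\D$ it says that $\cM_W=H^\infty(W)$
if and only if
\[
\sup_{r<1}\int_0^{2\pi}|F(h(re^{i\theta}))|^2\,
\frac{1-\|h(re^{i\theta})\|^2}{1-r^2}\,d\theta\le C\|F\|^2,\qquad F\in H^2_d,
\]
and, near the boundary, $h$ shrinks pseudohyperbolic distances by at most a fixed
factor. This is the counterpart for curves of the theorem of A.~Aleman, M.~Hartz,
J.~McCarthy and S.~Richter \cite{AHMR} that a sequence is interpolating if and only
if it is separated and satisfies the Carleson measure condition. We do not assume
that $h$ is continuous on $\ol\Si$, or that $W$ is a variety.

Corollary~\ref{hardy} characterizes, in purely metric terms, the maps for which the
full conclusion of \cite{KMS} holds, so that $\cF_W$ is the unweighted Hardy space.
Corollary~\ref{holder} replaces $C^2$ by $C^\alpha$ for any $\alpha>1/2$, and
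Example~\ref{exhalf} shows that this is sharp. By Corollary~\ref{pick}, the only
complete Pick spaces on $\D$ with multiplier algebra $H^\infty$ are weighted Hardy
spaces. We also settle two questions left open in the literature. The image of a
$C^2$ disc attached to the sphere is always a variety (Proposition~\ref{variety};
see \cite[Section 1.2]{Mir1}). Multiplier biholomorphic irreducible varieties in a
finite dimensional ball need not have isomorphic algebras (Example~\ref{exbihol};
see \cite[Section 1]{DHS}).

Sections~\ref{secm} and \ref{secr} contain background. In Section~\ref{secd} we
construct multipliers as Fredholm determinants and cofactors. They take the place of
the singular integral estimates in the earlier proofs. The main theorem is proved in
Section~\ref{secmain}, and Section~\ref{sece} gives examples.

\section{Background on multipliers}\label{secm}

Let $\varphi_x$ be the involutive automorphism of $\B_d$ that exchanges $0$ and $x$,
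and let $\rho(y,x)=\|\varphi_x(y)\|$ be the pseudohyperbolic distance. We use the
standard formulas
\begin{gather}
1-\la\varphi_x(y),\varphi_x(y')\ra
=(1-\|x\|^2)\,k_x(y)\,\ol{k_x(y')}\,(1-\la y,y'\ra),\label{aut}\\
\frac{|\la y-x,x\ra|}{|1-\la y,x\ra|}\le\rho(y,x)\le
\frac{\|y-x\|}{|1-\la y,x\ra|}.\label{rho}
\end{gather}
A function $\Theta:\B_d\to B(\cE,\cE')$ is a contractive multiplier from
$H^2_d\otimes\cE$ to $H^2_d\otimes\cE'$ if and only if
$(I-\Theta(x)\Theta(y)^*)k(x,y)$ is a positive kernel. We need three further
results, all valid for $d\le\infty$.

\begin{theorem}[McCullough--Trent \cite{MT}]\label{beurling}
The orthogonal projection onto a closed $\cM_d$-invariant subspace of
$H^2_d\otimes\ell^2$ has the form $M_\Theta M_\Theta^*$ for a contractive multiplier
$\Theta:\B_d\to B(\cE,\ell^2)$.
\end{theorem}

\begin{theorem}[Leech's theorem; \cite{BTV}, {\cite[Theorem 8.57]{AM}}]\label{leech}
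Let $X\subseteq\B_d$, $t:X\to\ell^2$ and $p:X\to\C$. If
$\big(C\la t(x),t(y)\ra-p(x)\ol{p(y)}\big)k(x,y)$ is positive on $X$, then there is
a bounded column multiplier $(Y_n):H^2_d\to H^2_d\otimes\ell^2$ with
$\sum_nt_nY_n=p$ on $X$.
\end{theorem}

\begin{theorem}[Hartz \cite{Hartz}]\label{colrow}
If a sequence in $\cM_d$ defines a bounded column $H^2_d\to H^2_d\otimes\ell^2$,
then it defines a bounded row $H^2_d\otimes\ell^2\to H^2_d$.
\end{theorem}

\section{Background on finite Riemann surfaces}\label{secr}

As in \cite{KMS}, a finite Riemann surface $\Si$ is a finite disjoint union of
domains in compact Riemann surfaces, each bounded by finitely many (at least one)
disjoint analytic curves. By Ahlfors' theorem \cite{Ahl} there is a proper
holomorphic map $\tau:\Si\to\D$. Fix one, and let $m$ be its degree. It extends by
reflection to a neighborhood of $\ol\Si$ and has no critical points on $\ps$. So
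\[
\delta=1-|\tau|^2
\]
is comparable to the distance to $\ps$. Define measures $\mu_r$, $0<r<1$, by
\[
\int u\,d\mu_r=\frac1{2\pi}\int_0^{2\pi}\sum_{\tau(z)=re^{i\theta}}u(z)\,d\theta .
\]
Fibers of $\tau$ are always counted with multiplicity. For $\Si=\D$ take $\tau(z)=z$.

If $f$ is holomorphic, then $\zeta\mapsto\sum_{\tau(z)=\zeta}|f(z)|^2$ is
subharmonic, so $\int|f|^2d\mu_r$ increases with $r$. We use the limit as the square
of the norm in the Hardy space $H^2(\Si)$. This norm is equivalent to the one given
by harmonic measure, and the same formula gives the norm of
$H^2(\Si)\otimes\ell^2$. Let $S(z,w)=S_w(z)$ be the reproducing kernel. Then
\begin{equation}\label{szego}
\frac1{m\delta(z)}\le S(z,z)\le\frac4{\delta(z)},\qquad \sum_{\tau(w)=0}S_w=1 .
\end{equation}
The upper bound follows from subharmonicity, and the lower bound from testing on
$(1-\ol{\tau(z)}\tau)^{-1}$. The identity is the mean value property of
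$\zeta\mapsto\sum_{\tau(z)=\zeta}f(z)$.

Write $\rho_\Si$ for the M\"obius distance,
\[
\rho_\Si(z,a)=\sup\{|\phi(z)|:\ \phi\in H^\infty(\Si),\ \|\phi\|_\infty\le1,\
\phi(a)=0\}.
\]
On $\D$ this is the pseudohyperbolic distance.

The next lemma is a known form of the corona theorem. We include the reduction to
the disc, which is in the spirit of \cite{HN}. The dot denotes the bilinear pairing.

\begin{lemma}\label{corona}
Let $g:\Si\to\ell^2$ be holomorphic with $0<c\le\|g\|\le C$. Then there is a
holomorphic $u:\Si\to\ell^2$ with $g\cdot u=1$ that is bounded by a constant
depending only on $c$, $C$ and $m$.
\end{lemma}

\begin{proof}
For $\Si=\D$ this is the theorem of Rosenblum \cite{Ros} and Tolokonnikov \cite{Tol}.
In general, let $G(\zeta)$ be the symmetrization of
$g(z_1)\otimes\dots\otimes g(z_m)$, where $z_1,\dots,z_m$ is the fiber over $\zeta$.
Then $G$ is bounded and holomorphic on $\D$. The symmetric product of $m$ unit
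vectors is never zero, so by compactness in $\C^m$ its norm is at least some
$c_m>0$. Hence $\|G\|\ge c_mc^m$, and there is a bounded holomorphic $U$ with
$G\cdot U=1$. We may take $U$ to be symmetric. Let $u(z_1)$ be the contraction of
$U(\tau(z_1))$ with $g(z_2)\otimes\dots\otimes g(z_m)$. This function is bounded,
and holomorphic off finitely many removable singularities, and $g\cdot u=1$.
\end{proof}

\begin{definition}[\cite{AMcurves,KMS}]
A \emph{holomap} is a holomorphic map $h:\Si\to\B_d$ such that $\|h(z)\|\to1$ as
$z\to\ps$, and $h$ is non-singular and injective off a finite set $E$.
\end{definition}

For the rest of the paper $h$ is a holomap and $W=h(\Si)$. A function on $W$ is
holomorphic if it is locally the restriction of a holomorphic function on an open
subset of $\B_d$. If $X$ is a space of holomorphic functions on $\Si$, then $X_h$
consists of the elements of $X$ of the form $F\circ h$ with $F$ holomorphic on $W$.

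Call $p$ \emph{admissible} if it is holomorphic near $\ol\Si$ and has no zeros on
$\ps$. By the Weierstrass theorem for open Riemann surfaces, every finite positive
divisor in $\Si$ is the divisor of an admissible function.

\begin{lemma}\label{jets}
\textup{(a)} There is an admissible $p$ with $pO(\Si)\subseteq O_h(\Si)$.

\textup{(b)} If $p$ is admissible and $f\in O_h(\Si)$, then $(f-P\circ h)/p$ is
holomorphic for some polynomial $P$ in finitely many continuous linear functionals.
\end{lemma}

\begin{proof}
(a) Let $x\in W$. The fiber $h^{-1}(x)$ is finite. By properness, $W$ agrees near $x$
with the image of a union of small discs about the points of this fiber. If
$x\notin h(E)$, there is one disc, and some coordinate of $h$ is a local coordinate
on it. So every germ there is a pull-back.

Suppose that $x\in h(E)$. The analytic sets $\{(z,w):h_i(z)=h_i(w),\ i\le n\}$
decrease with $n$, and so are locally stationary. Hence some $(h_1,\dots,h_n)$ is
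injective on the union of the punctured discs, and is the normalization of a germ of
a curve in $\C^n$. That germ has a universal denominator, so every function vanishing
to sufficiently high order on the fiber is a pull-back near it. Choose $p$ to vanish
to these orders on $h^{-1}(h(E))$.

(b) Let $N$ exceed the orders of the zeros $z_j\in\Si$ of $p$. Let $Q$ be the
projection onto the finite dimensional space $L$ spanned by the Taylor coefficients
of $h$ of order less than $N$ at the $z_j$. Write $f=F\circ h$, and extend $F$
holomorphically to a neighborhood of each point $h(z_j)\in L$. Choose a polynomial
$P_0$ on $L$ that agrees with $F|_L$ to order $N$ at these points. Since $h-Qh$
vanishes to order $N$ at each $z_j$, we can take $P=P_0\circ Q$.
\end{proof}

Put $v=1-\|h\|^2$, and define the weighted Hardy space
\[
\cK=\Big\{f\in O(\Si):\ \|f\|_\cK^2=\sup_{r<1}\int|f|^2\,\frac v\delta\,d\mu_r
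<\infty\Big\}.
\]
We shall see in \eqref{knorm} that this norm is equivalent to a Hilbert space norm.

\begin{definition}
We say that $h$ satisfies the \emph{Carleson condition} if there is a constant $C$ with
\begin{equation}\tag{C}
\|F\circ h\|_\cK\le C\|F\|,\qquad F\in H^2_d .
\end{equation}
It satisfies the \emph{separation condition} if there are $c>0$ and a compact set
$E_0\subset\Si$ with
\begin{equation}\tag{S}
\rho(h(z),h(a))\ge c\,\rho_\Si(z,a),\qquad z,a\in\Si\setminus E_0 .
\end{equation}
\end{definition}

For $x\in\B_d$ let $T_x:H^2(\Si)\otimes\C^d\to H^2(\Si)$ be the contraction
$F\mapsto(\varphi_x\circ h)\cdot F$. Separation enters only through the next lemma.

\begin{lemma}\label{gap}
If $h$ satisfies \textup{(S)}, there is $\eta>0$ such that, for all $a$ sufficiently
near $\ps$,
\[
\|T_{h(a)}^*f\|^2\ge\eta\|f\|^2\qquad\text{whenever } f\in H^2(\Si),\ f(a)=0 .
\]
\end{lemma}

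\begin{proof}
Put $h_a=\varphi_{h(a)}\circ h$. As $a\to\ps$, $\|h_a\|\to1$ uniformly on $E_0$. So
we may assume that $\|h_a(z)\|\ge c\rho_\Si(z,a)$ for all $z\in\Si$.

Let $b=(\tau-\tau(a))/(1-\ol{\tau(a)}\tau)$. For $a$ near $\ps$, the function $b$ has
$m$ simple zeros $a,a_2,\dots,a_m$, whose mutual distances in a fixed metric on
$\ol\Si$ are bounded below. Functions holomorphic near $\ol\Si$ separate points. By
compactness, finitely many of them suffice to form products
\[
q=\prod_{j=2}^m\frac{u_j-u_j(a_j)}{u_j(a)-u_j(a_j)}
\]
with $\|q\|_\infty\le Q$, where $Q$ does not depend on $a$.

The function $(q/b)h_a$ is holomorphic, and it is bounded by $Q$ because $|b|=1$ on
$\ps$. By the definition of $\rho_\Si$,
\[
\|(q/b)h_a\|\ge c|q|,\qquad \|h_a\|\ge c\,\frac{|q-1|}{Q+1}.
\]
So Lemma~\ref{corona} applies to the pair $(h_a,(q/b)h_a)$. It gives $u$ and $u'$,
bounded uniformly in $a$, with $h_a\cdot u+(q/b)h_a\cdot u'=1$. If $f(a)=0$, then
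$qf/b\in H^2(\Si)$ has norm at most $Q\|f\|$. Hence $F=fu+(qf/b)u'$ satisfies
$T_{h(a)}F=f$ and $\|F\|\le C\|f\|$. Finally,
$\|f\|^2=\la F,T_{h(a)}^*f\ra\le C\|f\|\,\|T_{h(a)}^*f\|$.
\end{proof}

\section{Determinants and cofactors of multipliers}\label{secd}

In one variable, determinants and exterior powers of the characteristic function are
classical tools for contractions with trace class defect; see
\cite[Chapter VIII]{SNF} and \cite{BV}. We adapt this idea to $H^2_d$.

Let $M$ be an operator on $\ell^2$ with $I-M$ of trace class. Using the Fredholm
determinant and the matrix units $E_{ij}$, define the cofactor matrix by
\[
(\cof M)_{ij}=\det(M+E_{ij})-\det M .
\]
For finite matrices this is the usual definition. Suppose that $M$ has an orthonormal
basis of eigenvectors $u_j$, with eigenvalues $1-\lambda_j$. Then
\begin{equation}\label{cofdiag}
\cof M=\sum_j\Big(\prod_{l\ne j}(1-\lambda_l)\Big)\,\ol{u_j}\;\ol{u_j}^{\,*},
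\end{equation}
where the bar is entrywise conjugation. This follows from the finite dimensional
formula and the continuity of the determinant in the trace norm.

\begin{prop}\label{cofactor}
Let $\Theta:\B_d\to B(\cE,\ell^2)$ be a contractive multiplier such that
$I-\Theta(x)\Theta(y)^*$ is of trace class for all $x,y$. Then there are a contractive
row multiplier $\Lambda$ and a contractive matrix multiplier $A=(A_{ij})$ with
\[
\Lambda(x)\Lambda(y)^*=\det\big(\Theta(x)\Theta(y)^*\big),\qquad
A(x)A(y)^*=\cof\big(\Theta(x)\Theta(y)^*\big).
\]
\end{prop}

\begin{proof}
Let $\Theta_n$ consist of the first $n$ rows of $\Theta$. The pointwise tensor power
$\Theta_n^{\otimes s}$ is a product of $s$ contractive multipliers of the form
$I\otimes\Theta_n\otimes I$. So it is a contractive multiplier, and so is its
restriction $\bigwedge^s\Theta_n$ to the antisymmetric tensors. Put
$A_n=\bigwedge^{n-1}\Theta_n$. Identify $\bigwedge^{n-1}\C^n$ with $\C^n$ by sending
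the wedge of all the basis vectors except the $i$th to $(-1)^i$ times the $i$th. Then
\[
A_n(x)A_n(y)^*=\textstyle\bigwedge^{n-1}\big(\Theta_n(x)\Theta_n(y)^*\big)
=\cof\big(\Theta_n(x)\Theta_n(y)^*\big).
\]
The compressions of a trace class operator to the first $n$ coordinates converge to
it in trace norm. So these contractions, extended by zero, converge entrywise, and
hence weakly, to $\mathcal A(x,y)=\cof(\Theta(x)\Theta(y)^*)$. It follows that both
$\mathcal A$ and $(I-\mathcal A)k$ are positive kernels.

The first positivity gives a factorization $\mathcal A(x,y)=A(x)A(y)^*$. The second
says that $A$ is a contractive multiplier. Since $A$ is then continuous, its initial
space may be taken to be $\ell^2$. The same argument with $\bigwedge^n\Theta_n$
gives $\Lambda$.
\end{proof}

We now attach such a $\Theta$ to $h$. Since $T_0$ is a contraction, the kernel of
$I-T_0T_0^*$ is positive, and we can write
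\begin{equation}\label{defe}
S(z,w)\big(1-\la h(z),h(w)\ra\big)=\sum_ie_i(z)\ol{e_i(w)}=e(z)e(w)^*,
\end{equation}
where $e=(e_1,e_2,\dots)$ is a holomorphic row. By \eqref{szego}, $\|e\|^2$ is
comparable to $v/\delta$. Hence $e$ never vanishes, and
\begin{equation}\label{knorm}
\|f\|_\cK\asymp\|fe\|_{H^2(\Si)\otimes\ell^2}.
\end{equation}
By \eqref{defe}, the assignment $S_w\mapsto k_{h(w)}\otimes e(w)^*$ preserves inner
products. The adjoint of the resulting isometry is the coisometry
\begin{equation}\label{gamma}
\Gamma:H^2_d\otimes\ell^2\to H^2(\Si),\qquad \Gamma(F_i)=\sum_ie_i\,(F_i\circ h).
\end{equation}
The kernel of $\Gamma$ is $\cM_d$-invariant. By Theorem~\ref{beurling} there is a
contractive multiplier $\Theta$ with $M_\Theta M_\Theta^*=I-\Gamma^*\Gamma$. Since
$\Gamma M_\Theta=0$,
\begin{equation}\label{null}
e(z)\,\Theta(h(z))=0,\qquad z\in\Si .
\end{equation}

\begin{lemma}\label{defect}
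Suppose that $1\in\cK$. Then $D(x,y)=I-\Theta(x)\Theta(y)^*$ is of trace class for
all $x,y\in\B_d$. The operators $D(x,x)$ and $I-T_xT_x^*$ have the same non-zero
eigenvalues, with multiplicity, and
\[
\tr D(x,x)\le4(1-\|x\|^2)\,\|k_x\circ h\|_\cK^2 .
\]
\end{lemma}

\begin{proof}
Define $X_x:\ell^2\to H^2(\Si)$ by $X_xu=\Gamma(k_x\otimes u)$. The square of its
Hilbert--Schmidt norm is $\|(k_x\circ h)e\|^2\le4\|k_x\circ h\|_\cK^2$. This is
finite, since $k_x$ is bounded and $1\in\cK$. Testing
$I-M_\Theta M_\Theta^*=\Gamma^*\Gamma$ on kernel functions gives
\[
D(x,y)=(1-\la x,y\ra)\,X_x^*X_y .
\]
On the other hand, \eqref{aut} and \eqref{defe} give
\[
(1-\|x\|^2)\la X_xX_x^*S_w,S_z\ra
=S(z,w)\big(1-\la\varphi_x(h(z)),\varphi_x(h(w))\ra\big).
\]
That is, $(1-\|x\|^2)X_xX_x^*=I-T_xT_x^*$. All the assertions follow.
\end{proof}

\begin{prop}\label{variety}
If $1\in\cK$, then $W$ is a variety. In particular, this holds if $h$ is Lipschitz.
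\end{prop}

\begin{proof}
Let $\Lambda$ be given by Proposition~\ref{cofactor}. By Lemma~\ref{defect},
$\Lambda(x)=0$ if and only if $T_x^*$ has a non-zero kernel. If $x=h(a)$, then
$T_x^*S_a=0$. If $x\notin W$, then $\|\varphi_x\circ h\|$ is bounded below, by
properness, and so $T_x$ is onto by Lemma~\ref{corona}. Thus $W$ is the zero set of
$\Lambda$. If $h$ is Lipschitz, then $v/\delta$ is bounded, so $1\in\cK$.
\end{proof}

If $\Si=\D$ and $h=\sum b_nz^n$, then $1\in\cK$ means that $\sum n\|b_n\|^2<\infty$,
that is, $W$ has finite area. Compare Berndtsson's theorem \cite{Ber} that curves of
finite area in $\B_2$ are zero sets of bounded holomorphic functions.

\section{Holomaps that induce isomorphisms}\label{secmain}

\begin{theorem}\label{main}
Let $\Si$ be a finite Riemann surface, let $h:\Si\to\B_d$ be a holomap, where
$d\le\infty$, and let $W=h(\Si)$. The following are equivalent.
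\begin{enumerate}
\item The map $\phi\mapsto\phi\circ h$ is an isomorphism from $\cM_W$ onto
$H^\infty_h(\Si)$. In other words, $\cM_W=H^\infty(W)$.
\item The map $f\mapsto f\circ h$ is an isomorphism from $\cF_W$ onto $\cK_h$.
\item $h$ satisfies \textup{(C)} and \textup{(S)}.
\end{enumerate}
In this case $W$ is a variety, and the isomorphism in \textup{(1)} and its inverse
are completely bounded.
\end{theorem}

\begin{remark}
Condition (C) says that the images under $h$ of the measures $(v/\delta)\mu_r$ are
Carleson measures for $H^2_d$, uniformly in $r$. For $d<\infty$, such measures are
described geometrically in \cite{ARS}. We shall see that (C) is automatic when
$v/\delta$ is bounded.
\end{remark}

\begin{proof}
The substance of the theorem is (3)$\Rightarrow$(2). We show that the cofactor matrix
$A$ has rank one along $W$, and that (C) and (S) keep it away from zero near the
boundary. The corona theorem then writes functions in $\cK$ in terms of the entries
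of $A$, and Theorem~\ref{colrow} sums the resulting series in $H^2_d$. This last use
of the column-row property is suggested by its role in the theory of interpolating
sequences \cite{AHMR,Hartz}.

\medskip\noindent
(3)$\Rightarrow$(2). By (C) we have $1\in\cK$, so Section~\ref{secd} applies. Let $A$
be the cofactor multiplier of $\Theta$, and put $B=A\circ h$.

\smallskip\noindent
\emph{Step 1: the size and shape of $B$.}
Since $\|k_x\|^2=(1-\|x\|^2)^{-1}$, Lemma~\ref{defect} and (C) give a constant $C_0$
with $\tr D(x,x)\le C_0$ for all $x$. Let $x=h(a)$. By \eqref{null}, $e(a)^*$ is an
eigenvector of $D(x,x)$ with eigenvalue $\lambda_1=1$. Let
$\lambda_2,\lambda_3,\ldots\in[0,1]$ be the remaining eigenvalues. Only the first
term of \eqref{cofdiag} survives, so
\[
B(a)B(a)^*=\gamma(a)\,\frac{e(a)^T\,\ol{e(a)}}{\|e(a)\|^2},\qquad
\gamma(a)=\prod_{j\ge2}(1-\lambda_j).
\]
Hence the range of $B(a)$ lies in the span of the column $e(a)^T$, and there are
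numbers $\Phi_j(a)$ with
\begin{equation}\label{rankone}
B_{ij}(a)=e_i(a)\Phi_j(a),\qquad \sum_{i,j}|B_{ij}(a)|^2=\gamma(a)\le1 .
\end{equation}

The operator $I-T_xT_x^*$ fixes $S_a$. For $a$ near $\ps$, Lemma~\ref{gap} shows that
it is at most $1-\eta$ on $S_a^\perp$. By Lemma~\ref{defect},
$\lambda_j\le1-\eta$ for $j\ge2$. Since $-\log(1-\lambda)\le\lambda/(1-\lambda)$,
\[
\gamma(a)\ge e^{-C_0/\eta}\qquad\text{for all $a$ near }\ps .
\]
So $B$, regarded as a holomorphic function with values in $\ell^2(\mathbb N^2)$, has
finitely many zeros. Let $p$ be admissible, with the same zeros and multiplicities.
Then $\|B/p\|$ is bounded above and below. By Lemma~\ref{corona} there is a bounded
holomorphic $U:\Si\to\ell^2(\mathbb N^2)$ with
\[
\sum_{i,j}B_{ij}U_{ij}=p .
\]

\smallskip\noindent
\emph{Step 2: for each $g\in\cK$ there are $F_{ij}\in H^2_d$ with}
\begin{equation}\label{repr}
pg=\sum_{i,j}B_{ij}\,(F_{ij}\circ h),\qquad
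\sum_{i,j}\|F_{ij}\|^2\le C\|g\|_\cK^2 .
\end{equation}
Put $g_j=g\sum_iU_{ij}e_i$. Pointwise, $\sum_j|g_j|^2\le C\|ge\|^2$. So by
\eqref{knorm}, $\sum_j\|g_j\|^2_{H^2(\Si)}\le C\|g\|_\cK^2$. By \eqref{rankone},
$\sum_j\Phi_jg_j=pg$. Let $(F_{ij})_i=\Gamma^*g_j$. As $\Gamma$ is a coisometry,
$g_j=\sum_ie_i(F_{ij}\circ h)$ and $\sum_i\|F_{ij}\|^2=\|g_j\|^2$. This
gives \eqref{repr}.

\smallskip\noindent
\emph{Step 3: there is a bounded column multiplier
$(Y_{ij}):H^2_d\to H^2_d\otimes\ell^2(\mathbb N^2)$ with}
\begin{equation}\label{bezout}
p=\sum_{i,j}B_{ij}\,(Y_{ij}\circ h).
\end{equation}
Let $f$ be a unit vector in $H^2_d$. By (C), we may apply \eqref{repr} to
$g=f\circ h$, and then $\sum\|F_{ij}\|^2$ is bounded independently of $f$. Take
finitely many points $z_l\in\Si$ and scalars $c_l$, and put $x_l=h(z_l)$. The
Cauchy--Schwarz inequality in $H^2_d\otimes\ell^2(\mathbb N^2)$ gives
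\[
\Big|\sum_lc_l\,p(z_l)f(x_l)\Big|^2
\le C\sum_{l,n}c_l\ol{c_n}\,\la B(z_l),B(z_n)\ra\,k(x_l,x_n).
\]
The supremum of the left side over $f$ is
$\sum_{l,n}c_l\ol{c_n}\,p(z_l)\ol{p(z_n)}\,k(x_l,x_n)$. Thus
\[
\big(C\la B(z),B(w)\ra-p(z)\ol{p(w)}\big)\,k(h(z),h(w))
\]
is a positive kernel. Since $h$ is injective on $\Si\setminus E$,
Theorem~\ref{leech} gives \eqref{bezout} there. It holds on $E$ by continuity.

\smallskip\noindent
\emph{Step 4: $p^2\cK\subseteq H^2_d\circ h$.}
Let $g\in\cK$, and let $F_{ij}$ be as in \eqref{repr}. Define functions on the ball by
\[
G_{il}=\sum_jA_{ij}F_{lj},\qquad \Psi_{il}=\sum_nA_{ln}Y_{in}.
\]
As $A$ is a contractive multiplier, $\sum_{i,l}\|G_{il}\|^2\le\sum_{l,j}\|F_{lj}\|^2$.
For the same reason,
\[
\sum_{i,l}\|\Psi_{il}f\|^2\le\sum_{i,n}\|Y_{in}f\|^2\le C\|f\|^2,\qquad f\in H^2_d .
\]
So $(\Psi_{il})$ is a bounded column. By Theorem~\ref{colrow} it is a bounded row, and
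therefore $F=\sum_{i,l}\Psi_{il}G_{il}$ belongs to $H^2_d$.

Evaluate at $h(z)$ and use \eqref{rankone}. The sums below converge absolutely, by the
Cauchy--Schwarz inequality, and
\[
F\circ h=\sum_{i,l,j,n}e_l\Phi_n(Y_{in}\circ h)\,e_i\Phi_j(F_{lj}\circ h)
=\Big(\sum_{i,n}B_{in}(Y_{in}\circ h)\Big)\Big(\sum_{l,j}B_{lj}(F_{lj}\circ h)\Big).
\]
By \eqref{bezout} and \eqref{repr}, this equals $p^2g$.

\smallskip\noindent
\emph{Step 5.}
By (C), composition with $h$ is a bounded injection of $\cF_W$ into $\cK_h$. Let
$f\in\cK_h$. Lemma~\ref{jets}(b) gives a polynomial $P$ such that
$g=(f-P\circ h)/p^2$ is holomorphic. Since $|p|$ is bounded below near $\ps$, we have
$g\in\cK$. By Step 4, $f\in H^2_d\circ h$. Finally, $\cK_h$ is closed in $\cK$,
because by Lemma~\ref{jets}(a) it contains a closed subspace of finite codimension.
The open mapping theorem gives (2).

\medskip\noindent
(2)$\Rightarrow$(1). Every element of $H^\infty_h(\Si)$ multiplies $\cK_h$, and a
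matrix of such functions acts with norm at most its supremum norm, when $\cK$ is
normed by \eqref{knorm}. Conversely, multipliers of $\cF_W$ are holomorphic, and
multiplier norms dominate supremum norms. This proves (1), together with the assertion
about complete boundedness.

\medskip\noindent
(1)$\Rightarrow$(3). Take $p$ from Lemma~\ref{jets}(a). By (1), for each
$\phi\in H^\infty(\Si)$ there is $\tilde\phi\in\cM_d$ with
\[
\tilde\phi\circ h=p\phi,\qquad \|\tilde\phi\|_{\cM_d}\le C\|\phi\|_\infty .
\]
Choose $r_0\ge1/2$ so that $|p|$ is bounded below on $\{|\tau|\ge r_0\}$. Applying
the Schwarz lemma to $\tilde\phi$ gives
$|p(z)|\rho_\Si(z,a)\le C\rho(h(z),h(a))$. This proves (S); the argument is that of
\cite[Section 6]{DHS}.

For (C), let $r\ge r_0$, $n=\lfloor(1-r)^{-1}\rfloor$, and
$\zeta_j=re^{i\theta+2\pi ij/n}$ for $1\le j\le n$. The product of the
pseudohyperbolic distances from one of these points to the others is
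$n(1-r^2)r^{n-1}/(1-r^{2n})$, which is bounded below. By Carleson's theorem they are
interpolating for $H^\infty(\D)$, with an absolute constant.

Choose any $z_j\in\tau^{-1}(\zeta_j)$. Taking $\phi$ to be a function of $\tau$, we
obtain for each choice of signs $\epsilon_j$ a multiplier of norm at most $C$ with
value $\epsilon_j$ at $h(z_j)$. Let $\kappa_j$ be the normalized kernel function at
$h(z_j)$. Applying the adjoint of this multiplier gives
$\|\sum c_j\kappa_j\|\le C\|\sum\epsilon_jc_j\kappa_j\|$. Averaging the squares over
all signs gives $\|\sum c_j\kappa_j\|^2\le C^2\sum|c_j|^2$. By duality,
\begin{equation}\label{bessel}
\sum_j|F(h(z_j))|^2\,v(z_j)\le C^2\|F\|^2,\qquad F\in H^2_d .
\end{equation}
Now choose each $z_j$ to maximize $|F\circ h|^2v$ on its fiber, and integrate in
$\theta$. We get
\[
n\int|F\circ h|^2v\,d\mu_r\le mC^2\|F\|^2 .
\]
Since $n\ge1/(2\delta)$ on the support of $\mu_r$, this is the estimate in (C) for
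$r\ge r_0$. For $r<r_0$ use the pointwise bound $|F\circ h|^2v\le\|F\|^2$.

\medskip
Lastly, (C) implies that $W$ is a variety, by Proposition~\ref{variety}.
\end{proof}

We can now say exactly when the conclusion of the theorem of \cite{KMS} holds.

\begin{cor}\label{hardy}
Composition with $h$ is an isomorphism from $\cF_W$ onto $H^2_h(\Si)$ if and only if
$h$ satisfies \textup{(S)} and $1-\|h\|^2\le C\delta$.
\end{cor}

\begin{proof}
We first note two facts that hold for every $h$. If $F\in H^2_d$, then \eqref{szego},
\eqref{defe} and \eqref{gamma} give
\[
F\circ h=\sum_{\tau(w)=0}\Gamma\big(Fk_{h(w)}\otimes e(w)^*\big).
\]
Each $k_{h(w)}$ is a multiplier, so $\|F\circ h\|_{H^2(\Si)}\le C\|F\|$. Comparing the
norms of point evaluations gives $1/v(z)\le C^2S(z,z)$, and hence
\begin{equation}\label{hopf}
v\ge c\,\delta .
\end{equation}
So if $v\le C\delta$, then $\cK=H^2(\Si)$ with equivalent norms, and (C) holds.
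Sufficiency follows from Theorem~\ref{main}.

Conversely, suppose that $\cF_W\circ h=H^2_h(\Si)$. Passing to multipliers gives
statement (1) of the theorem, and hence (S). Also $pH^2(\Si)\subseteq\cF_W\circ h$ for
an admissible $p$. Therefore $|p(z)|^2S(z,z)\le C/v(z)$, and $v\le C\delta$.
\end{proof}

\begin{cor}\label{holder}
Suppose that $h$ extends to a H\"older continuous map of order $\alpha>1/2$ on
$\ol\Si$ that is one-to-one on $\ps$. Then $W$ is a variety, and composition with $h$
maps $\cF_W$ isomorphically onto $H^2_h(\Si)$ and $\cM_W$ onto $H^\infty_h(\Si)$.
\end{cor}

\begin{proof}
We may assume that $\alpha<1$. We verify the conditions of Corollary~\ref{hardy}.
Near $\xi\in\ps$ choose a coordinate in which $\xi=0$ and $\Si$ is the upper
half-plane. By Cauchy's estimates $\|h'(z)\|\le C(\im z)^{\alpha-1}$, so
\[
\Delta v=-4\|h'\|^2=O\big((\im z)^{2\alpha-2}\big).
\]
Let $N$ be the logarithmic potential of the odd extension of $\Delta v$, restricted to
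a small disc about $0$ and normalized so that $\Delta N=\Delta v$ in the upper half of
the disc. Uniformly in $z$,
\[
\int_{|\zeta-z|<r}\frac{|\im\zeta|^{2\alpha-2}}{|\zeta-z|}\,dA(\zeta)
\le Cr^{2\alpha-1}.
\]
Hence $N$ is $C^1$. It is odd, so the harmonic function $v-N$ vanishes on the real
axis and extends by reflection. Thus $v$ is $C^1$ up to the boundary, and
$v\le C\delta$. Moreover $\la h',h\ra=-\partial v/\partial z$ has a limit $\beta$ at
$0$, and $\beta\ne0$ by \eqref{hopf}.

Join $a$ to $z$ by the polygonal path $\sigma$ through $a+i|z-a|$ and $z+i|z-a|$. On
this path $\|h-h(a)\|\le C|z-a|^\alpha$, and
$\int_\sigma\|h'\|\,|d\zeta|\le C|z-a|^\alpha$. So as $z,a\to0$,
\[
\la h(z)-h(a),h(a)\ra=\int_\sigma\la h',h\ra\,d\zeta+O(|z-a|^{2\alpha})
=(\beta+o(1))(z-a).
\]
Call this quantity $t$. For $z$ and $a$ near $0$, \eqref{rho} and the Schwarz lemma give
\[
\rho(h(z),h(a))\ge\frac{|t|}{v(a)+|t|}
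\ge c\min\Big(1,\frac{|z-a|}{\im a}\Big)\ge c\,\rho_\Si(z,a).
\]
If instead $z$ and $a$ tend to distinct points of $\ps$, then $h(z)$ and $h(a)$ tend
to distinct points of the sphere, and $\rho(h(z),h(a))\to1$. Condition (S) follows by
compactness of $\ps$.
\end{proof}

For a pair of curves we obtain the following answer to the isomorphism question of
\cite{KMS}.

\begin{cor}
Let $h$ satisfy \textup{(C)} and \textup{(S)}. Let $g$ be a biholomorphism from $W$
onto $V\subseteq\B_{d'}$ such that $g\circ h$ is a holomap. Then
$\phi\mapsto\phi\circ g$ is an isomorphism from $\cM_V$ onto $\cM_W$ if and only if
$g\circ h$ satisfies \textup{(C)} and \textup{(S)}.
\end{cor}

\begin{proof}
We have $\cM_W=H^\infty(W)=H^\infty(V)\circ g$. So composition with $g$ is an
isomorphism exactly when $\cM_V=H^\infty(V)$. Apply Theorem~\ref{main} to $g\circ h$.
\end{proof}

K.~Kojin \cite{Koj} determined the complete Pick spaces whose multiplier algebra is
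\emph{isometrically} the algebra of bounded holomorphic functions. On the disc we can
drop the word ``isometrically''.

\begin{cor}\label{pick}
Let $\mathcal H$ be a complete Pick space of holomorphic functions on $\D$, with
kernel normalized at $0$. If the multipliers of $\mathcal H$ are the functions in
$H^\infty$, then $\mathcal H=u^{-1}H^2$, with equivalent norms, for an outer function
$u\in H^2$. In particular, $M_z$ is similar to the unilateral shift.
\end{cor}

\begin{proof}
The kernel is $k(h(z),h(w))$ for a holomorphic $h:\D\to\B_\infty$ with $h(0)=0$
\cite{AM}. Since $z\in\cM_\infty\circ h$, the map $h$ is injective and non-singular,
and every holomorphic function on $\D$ is a pull-back. Every sequence tending to the
circle has an interpolating subsequence $(z_j)$. The proof of \eqref{bessel}, with
$F=1$, shows that $\sum v(z_j)<\infty$. So $h$ is a holomap.

By Theorem~\ref{main}, $\mathcal H=\cK=\{f:fe\in H^2\otimes\ell^2\}$. By \eqref{defe},
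$e(z)e(0)^*=1$, so $\cK\subseteq H^2$ and $\|e\|\ge1$. Hence $\cK$ consists of the
$f\in H^2$ with $\int_{\partial\D}|f|^2\|e\|^2<\infty$. Let $u$ be the outer function
with boundary modulus $\|e\|$.
\end{proof}

\section{Examples}\label{sece}

Neither of (C) and (S) implies the other. The rational disc with a boundary crossing
in \cite[Section 5]{DHS} has $v\le C\delta$ but $\cM_W\ne H^\infty(W)$. So it
satisfies (C) and not (S). In the other direction, let $0<s<1$, and let
$h:\D\to\B_\infty$ be the embedding with $1-\la h(z),h(w)\ra=(1-z\ol w)^s$. Then
$1-\rho(h(z),h(w))^2=(1-\rho_\D(z,w)^2)^s$, so (S) holds. But $v=\delta^s$, so (C)
fails for $F=1$.

\begin{example}\label{exhalf}
Corollary~\ref{holder} is false for $\alpha=1/2$. Let
$g(z)=\epsilon\sum_{j\ge0}2^{-j/2}z^{2^j}$, with $\epsilon>0$ so small that
$|g|\le1/2$. This lacunary series is H\"older of order $1/2$. By Privalov's theorem,
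so is the outer function $u$ with $|u|^2=3/4-|g|^2$ on the circle. Then
$h=(z/2,g,u)$ is a holomap into $\B_3$ that is H\"older of order $1/2$ and injective
on $\ol\D$. However, as $r\to1$,
\[
\int\frac v\delta\,d\mu_r\ge\epsilon^2\sum_j2^{-j}\,\frac{1-r^{2^{j+1}}}{1-r^2}
\longrightarrow\infty .
\]
So (C) fails, and $\cM_W\ne H^\infty(W)$. We do not claim that this $W$ is a variety.
The same computation applies to $z\mapsto(2^{-(j+1)/2}z^{2^j})_{j\ge0}$, which is
H\"older of order $1/2$ and whose image in $\B_\infty$ is cut out by polynomials.
\end{example}

\begin{example}
The weight in Theorem~\ref{main} is needed: $\cM_W$ can equal $H^\infty(W)$ when
$v/\delta$ is unbounded. Identify $\D$ with the right half-plane. For $0<\alpha<1$ and
$\beta=\pi\alpha/2$, put
\[
h(z)=\frac{\big(1-z^\alpha,\ 2\sqrt{\cos\beta}\,z^{\alpha/2}\big)}{1+z^\alpha}\in\B_2 .
\]
Write $z=e^s$, $w=e^t$ and $x=s-\ol t$. Up to rescaling, $k(h(z),h(w))$ equals
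$(\cosh(\alpha x/2)-\cos\beta)^{-1}$, and the Szeg\H{o} kernel equals $1/\cosh(x/2)$.
The Fourier transforms of these two functions are positive multiples of
\[
\frac{\sinh((2\pi/\alpha-\pi)\xi)}{\sinh(2\pi\xi/\alpha)}\qquad\text{and}\qquad
\frac1{\cosh\pi\xi},
\]
which are comparable. So each rescaled kernel is dominated by a multiple of the other,
and $\cM_W=H^\infty(W)$. But $v(z)\asymp z^\alpha$ as $z\to0$ along the positive axis.
\end{example}

Two varieties are \emph{multiplier biholomorphic} if there are mutually inverse maps
between them whose coordinates are multipliers. For irreducible varieties and
$d<\infty$, K.~Davidson, C.~Ramsey and O.~Shalit proved that every isomorphism of the
multiplier algebras is composition with such a map; see \cite{DRS} and
\cite[Theorem 1.1]{DHS}. The counterexamples to the converse in \cite{DRS,DHS} have
infinitely many components or lie in $\B_\infty$. Our last example has neither feature.

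\begin{example}\label{exbihol}
Let $a_j=(1-8^{-j})e^{i2^{-j}}$ for $j\ge1$, and let $b$ be the Blaschke product with
a double zero at each $a_j$. Put
\[
h(z)=\Big(\frac{1+z}2,\ \frac{1-z}2\,b(z)\Big),\qquad\text{so that}\qquad
v=\frac{1-|z|^2}2+\frac{|1-z|^2}4\,(1-|b|^2).
\]
This is a non-singular holomap into $\B_2$, and it is continuous and injective on
$\ol\D$. We have
\[
\frac{1-|b(z)|^2}{1-|z|^2}\le2\sum_j\frac{1-|a_j|^2}{|1-\ol{a_j}z|^2},\qquad
|1-z|^2\le2|1-\ol{a_j}z|^2+2|1-a_j|^2 .
\]
It follows that
\[
\int\frac v\delta\,d\mu_r\le\frac12+\sum_j\big(1-|a_j|^2+|1-a_j|^2\big)<\infty .
\]
By Proposition~\ref{variety}, $W$ is a variety. The maps $x\mapsto h(x_1)$ and
$x\mapsto(2x_1-1,0)$ have coordinates in $\cM_2$, and they are mutually inverse
between $V=\D\times\{0\}$ and $W$.

On the other hand, $h'(a_j)=(1/2,0)$ and $v(a_j)\ge|1-a_j|^2/4\ge c\,4^{-j}$. If (S)
held, then letting $z\to a_j$ and using \eqref{rho} would give
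\[
\frac c{1-|a_j|^2}\le\frac{\|h'(a_j)\|}{v(a_j)}
\]
for large $j$. That is, $8^j\le C4^j$, which is false. Hence $\cM_W\ne H^\infty(W)$.

An isomorphism between $\cM_V=H^\infty(V)$ and $\cM_W$ would be composition with a
biholomorphism, and so would force $\cM_W=H^\infty(W)$. Therefore $V$ and $W$ are
multiplier biholomorphic discs in $\B_2$ whose multiplier algebras are not isomorphic.
\end{example}

\end{document}
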